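\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{eg}{Example}[section]

\newcommand{\done}{\hfill $\triangleleft$}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\s}{\mathcal{S}_G}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\kv}{\kk[V]}
\newcommand{\kvg}{\kk[V]^G}
\newcommand{\pf}{\mathrm{perf}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

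\title[Polynomial Separating Algebras and Coset Posets]{Polynomial Separating Algebras\\ and Coset Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every characteristic, which representations of finite groups have a polynomial separating algebra after the addition of a trivial representation. They are those for which certain posets of cosets of isotropy subgroups have no homology below a prescribed degree. We also show that it is not enough for all isotropy subgroups to be generated by reflections, which disproves a conjecture of Dufresne and Jeffries.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over an algebraically closed field $\kk$, and let $G\subset\GL(V)$ be a finite group. A subset or subalgebra of the ring of invariants $\kvg$ is \emph{separating} if its elements tell any two orbits apart. When the characteristic of $\kk$ does not divide $|G|$, the theorem of Shephard and Todd, Chevalley, and Serre \cite{ST,Che,Ser} says that $\kvg$ is a polynomial ring exactly when $G$ is generated by \emph{reflections}, the elements whose fixed space is a hyperplane. In the modular case, a separating algebra can be polynomial although $\kvg$ is not \cite[Example 3.1]{Duf}. One would like to know for which groups a polynomial separating algebra exists.

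The general results known on this question are necessary conditions. Dufresne \cite[Theorem 1.1]{Duf} showed that $G$ must be generated by reflections, and Reimers \cite{Rei} extended this to actions on varieties. Dufresne and Jeffries \cite{DJ} showed that $G$ must be a \emph{rigid reflection group}: every isotropy subgroup $G_v$, for $v$ in $V$, is generated by reflections. They conjectured the converse \cite[Conjecture 4.5]{DJ}. For recent progress on the polynomiality of $\kvg$ itself, see Chen \cite{Chen}.

In this paper, we give a condition which is both necessary and sufficient, provided that we may add to $V$ a summand on which $G$ acts trivially. For an isotropy subgroup $H$, put $\rk H=\codim V^H$. Let $\cP(H)$ be the set of cosets $\sigma H'$, ordered by inclusion, where $\sigma\in H$ and $H'\subsetneq H$ is an isotropy subgroup. The homology of a poset is that of its complex of chains. Finally, let $I\subset\kk[V\times V]$ be the ideal of the \emph{separating variety} $\s=\{(v,\sigma v)\mid v\in V,\ \sigma\in G\}$.

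\begin{thm}\label{main}
The following statements are equivalent:
\begin{enumerate}
\item for some $N\geq0$, the representation $V\oplus\kk^N$, with $G$ acting trivially on $\kk^N$, has a separating algebra which is a polynomial ring;
\item for every isotropy subgroup $H$, we have $\wt H_i(\cP(H);\kk)=0$ for all $i<\rk H-1$;
\item the local cohomology $H^q_I(\kk[V\times V])$ vanishes for all $q>n$.
\end{enumerate}
\end{thm}

The implications $(1)\Rightarrow(2)\Leftrightarrow(3)$ come from the method of \cite{DJ}. Our contribution is the converse, which constructs separating invariants from the vanishing of homology. It shows that (1) depends only on the characteristic, the abstract group $G$, and its isotropy subgroups with their ranks. Here are two further consequences.

\begin{cor}\label{conseq}
Statement (1) holds for every rigid reflection group with $\codim V^G\leq2$. If (1) holds for a representation, then it holds for all of its subrepresentations.
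\end{cor}

The case $i=0$ of (2) says precisely that $G$ is a rigid reflection group. Our second theorem shows that the higher homology groups are a real restriction.

\begin{thm}\label{counter}
Suppose that $\kk$ has characteristic $p>0$, and let $n\geq6$. There is an elementary abelian $p$-group $G\subset\GL(V)$ which is a rigid reflection group, and such that, for every $N\geq0$, each separating set for $V\oplus\kk^N$ has at least $n+N+\lfloor n/2\rfloor-2$ elements.
\end{thm}

Thus the conjecture of Dufresne and Jeffries is false in every positive characteristic, and Theorem~\ref{main} is a corrected form of it. This form has a limitation: our proof gives no bound on $N$, and we do not know whether one can always take $N=0$ (see Remark~\ref{cancel}). We also do not claim that the separating algebra is graded.

In Section 2, we turn (2) into a flatness property of perfect rings. In Section 3, we use this flatness to present the perfection of $V/G$ as the quotient of an affine space by a connected unipotent group. Section 4 shows that such a quotient is stably an affine space, and contains the proofs of Theorem~\ref{main} and Corollary~\ref{conseq}. Section 5 contains the proof of Theorem~\ref{counter} and an example in dimension 5.

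\section{The Separating Variety and its Perfection}

We begin with the link between coset posets and separating sets, which is taken from \cite[Section 3]{DJ}.

\begin{prop}\label{lc}
The module $H^q_I(\kk[V\times V])$ is nonzero if and only if $\wt H_{n+\rk H-1-q}(\cP(H);\kk)\neq0$ for some isotropy subgroup $H$. In that case, every separating set has at least $q$ elements.
\end{prop}

\begin{proof}
By \cite[Corollary 1.3]{AGZ}, the $q$th local cohomology of a polynomial ring with support in an arrangement of linear subspaces is nonzero if and only if some intersection $W$ of members of the arrangement has $\wt H_{\codim W-1-q}(\cP_{>W};\kk)\neq0$. Here $\cP_{>W}$ is the poset of intersections strictly containing $W$.

The variety $\s$ is the union of the graphs of the elements of $G$. The pointwise stabilizer of a subspace is the stabilizer of a general vector in it. Hence the intersections of graphs are the spaces
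\[W(\sigma H)=\{(v,\sigma v)\mid v\in V^H\},\]
with $H$ an isotropy subgroup. Such a space has codimension $n+\rk H$, and $W(\sigma H)\subset W(\tau H')$ if and only if $\tau H'\subset\sigma H$. This gives the first assertion. If $f_1,\dots,f_m$ is a separating set, then the $m$ elements $f_j\otimes1-1\otimes f_j$ generate $I$ up to radical, so the local cohomology vanishes in degrees above $m$.
\end{proof}

Adding a trivial summand to $V$ changes neither the isotropy subgroups nor their ranks. Observe also that, for $H\neq1$, the poset $\cP(H)$ is connected exactly when $H$ is generated by the isotropy subgroups properly contained in it. These have smaller rank, and the nontrivial elements of an isotropy subgroup of rank 1 are reflections. By induction on the rank, the case $i=0$ of (2) is therefore equivalent to $G$ being a rigid reflection group.

From now on, unless we say otherwise, $\kk$ has characteristic $p>0$. The \emph{perfection} $B_\pf$ of a $\kk$-algebra $B$ is the direct limit of $B$ under the Frobenius map. Perfection kills nilpotents and commutes with tensor products. We write
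\[S=\kv,\qquad A=\kvg,\qquad R=A_\pf,\]
so that $\kk[\s]_\pf=S_\pf\otimes_RS_\pf$. The condition we will work with is
\begin{equation}\tag{F}\label{flat}
S_\pf\otimes_RS_\pf\ \text{ is flat over its first factor }S_\pf.
\end{equation}

\begin{prop}\label{toflat}
Statement (3) of Theorem~\ref{main} implies \eqref{flat}.
\end{prop}

\begin{proof}
Let $B=\kk[\s]$, with maximal graded ideal $\mathfrak m$. For an ideal $J$ in a regular local ring $Q$ of characteristic $p$ and dimension $e$, Lyubeznik \cite[Theorem 1.1]{Lyu} proved that $H^{e-i}_J(Q)=0$ if and only if the Frobenius is nilpotent on the $i$th local cohomology of $Q/J$ at the maximal ideal. So (3) gives $H^i_{\mathfrak m}(B_\pf)=0$ for $i<n$.

Let $q$ be a power of $p$. Since $B$ is finite over $S$, we may compute these local cohomology modules using the $n$ variables of the polynomial ring $S^{1/q}$. The Koszul cohomology of $B_\pf$ on these variables then vanishes below degree $n$, so $\Tor_1^{S^{1/q}}(B_\pf,\kk)=0$. As $B_\pf$ is graded by nonnegative rational numbers, the graded Nakayama lemma shows that it is free over $S^{1/q}$. It is therefore flat over $S_\pf=\bigcup_qS^{1/q}$.
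\end{proof}

\section{Unipotent Quotients of Affine Space}

Put $Y=\spec R$. The goal of this section is the following description of $Y$.

\begin{prop}\label{quotient}
Assume \eqref{flat}. There are an affine space $Z$ and a smooth connected unipotent group $U$ acting on $Z$ on the right, together with a $U$-invariant morphism $\pi:Z_\pf\to Y$, a section $s$ of $\pi$, and a morphism $g:Z_\pf\to U_\pf$, such that
\[s(\pi(z))\cdot g(z)=z\qquad\text{for all points $z$ of }Z_\pf.\]
\end{prop}

We will obtain $Z$ from a model of the \v Cech complex of $R\to S_\pf$ which is built one cell at a time. Such models are the analogue of Sullivan's minimal models, and they underlie To\"en's theory of affine stacks \cite{Toen}. We need only the Dold--Kan correspondence and the Eilenberg--Zilber theorem.

A \emph{cosimplicial ring} $C=(C^m)_{m\geq0}$ will be a cosimplicial commutative $\kk$-algebra. Its cohomology $H^*(C)$ is that of the normalized complex $(\cN C,d)$, where $\cN^mC$ is the intersection of the kernels of the codegeneracies $s^j$ on $C^m$. We call $C$ \emph{acyclic} if $H^i(C)=0$ for $i>0$. We view $C^m$ as a $C^0$-algebra through the vertex $0$ of $[m]$. The usual projection of $C^m$ onto $\cN^mC$ is a product of the operators $1-d^{j+1}s^j$, which are $C^0$-linear. Hence $\cN^mC$ is a direct summand of the $C^0$-module $C^m$.

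We say that $C$ is \emph{admissible} if:
\begin{itemize}
\item it is graded by nonnegative integers, called \emph{weights}, and each $C^m$ is $\kk$ in weight zero;
\item $C^0$ is a polynomial ring on a possibly infinite set of homogeneous variables;
\item each $C^m$ is flat over $C^0$.
\end{itemize}

For $i\geq0$, let $E_i$ be the cosimplicial vector space whose normalized complex is $\kk$ in degree $i$. Let $E_i'\supset E_{i+1}$ be the one whose normalized complex is $\kk\xrightarrow{=}\kk$ in degrees $i$ and $i+1$. A cocycle $\eta\in\cN^{i+1}C$ of weight $w>0$ defines a map $\Sym E_{i+1}\to C$. We say that
\[C\langle\eta\rangle=C\otimes_{\Sym E_{i+1}}\Sym E_i'\]
is obtained by attaching a \emph{cell} of dimension $i$ and weight $w$. This freely adjoins a normalized $i$-cochain $\xi$ with $d\xi=\eta$. In level $m$, it adjoins $\binom mi$ variables of weight $w$ to $C^m$. When $i=0$, the new variable can be taken to be the image of $\xi$ under the vertex $0$.

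A \emph{cell extension} is a possibly transfinite sequence of such attachments, and a \emph{cell complex} is a cell extension of $\kk$. The description just given shows that cell extensions preserve admissibility. Filtering $C\langle\eta\rangle$ by the degree in the new variables gives the graded pieces $C\otimes_\kk\Sym^jE_i$. Hence a map which is a quasi-isomorphism in weights less than $w$ remains so after base change along a cell extension.

The first lemma combines a lowest weight argument, modelled on the proofs of Chevalley and Serre, with the method of Lech and Kunz \cite{Lech,Kunz}.

\begin{lem}\label{chevalley}
If $C$ is admissible and acyclic, then $Q=H^0(C)$ is a polynomial ring on any homogeneous lift of a basis of $Q_+/Q_+^2$.
\end{lem}

\begin{proof}
Write $\Theta_i(L)=\Tor_i^Q(L,\kk)$. The modules of cocycles fit into exact sequences of graded $Q$-modules
\[0\to\cZ^m\to\cN^mC\to\cZ^{m+1}\to0,\qquad\cZ^0=Q.\]
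Suppose that $\bigoplus_{i>0}\Theta_i(C^0)$ is nonzero, and let $w$ be its lowest weight. For $m>0$, the module $\cN^mC$ is flat over $C^0$ and has only positive weights. So $\Theta_i(\cN^mC)=\cN^mC\otimes_{C^0}\Theta_i(C^0)$ vanishes in weight $w$ for $i,m>0$. For $i>0$, we get
\[\Theta_i(C^0)_w\hookrightarrow\Theta_i(\cZ^1)_w\cong\Theta_{i+1}(\cZ^2)_w\cong\Theta_{i+2}(\cZ^3)_w\cong\cdots.\]
But $\Theta_j$ of a nonnegatively graded module vanishes in weights less than $j$, which is a contradiction. Thus $C^0$ is free over $Q$. Since the Frobenius of $C^0$ is flat, so is the Frobenius of $Q$.

Call a family in $Q$ \emph{independent} if the coefficients of every linear relation among its members lie in the ideal it generates. If a family $(yy',(z_j)_j)$ is independent, then so is $(y,(z_j)_j)$, and
\begin{equation}\label{colon}
(yy',(z_j)_j):y=(y',(z_j)_j).
\end{equation}
Indeed, suppose $ay+\sum b_jz_j=0$. Multiplying by $y'$ shows that $a=cyy'+\sum c_jz_j$. Substituting this shows that $b_j+c_jy\in(yy',(z_j)_j)$, which proves independence. For \eqref{colon}, write $by\in(yy',(z_j)_j)$ as $(b-cy')y+\sum b_jz_j=0$, and apply the first step again.

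Let $(x_j)_j$ be a homogeneous lift of a basis of $Q_+/Q_+^2$. This family generates $Q$ and is independent. By flatness, $(x_j^q)_j$ is independent for every power $q$ of $p$. Applying \eqref{colon} to $x_1,\dots,x_r$ in turn, we find that $(x_1\cdots x_r)^{q-1}\notin(x_j^q)_j$. Now suppose that $f(x_1,\dots,x_r)=0$ for a nonzero polynomial $f$. Take $q$ greater than all exponents in $f$, and take a monomial $\prod x_j^{a_j}$ of $f$ which is minimal for divisibility. Multiplying the relation by $\prod x_j^{q-1-a_j}$ gives $(x_1\cdots x_r)^{q-1}\in(x_j^q)_j$, a contradiction.
\end{proof}

Attaching cells never imposes a relation in $H^0$. The point of the next lemma is that, for admissible rings, no such relation is needed.

\begin{lem}\label{model}
If $C$ is admissible, then there is a quasi-isomorphism $M\to C$ from a cell complex $M$. Moreover, every finite subset of $M^0$ lies in a subcomplex with finitely many cells.
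\end{lem}

\begin{proof}
We proceed by induction on the weight, starting from $\kk$. Suppose that $M$ has only cells of weight less than $w$, and that $\varphi:M\to C$ is a quasi-isomorphism in weights less than $w$. We claim that $H^0(M)\to H^0(C)$ is injective.

First, $M$ has an acyclic cell extension $\wt M$ such that $Q=H^0(\wt M)$ is a polynomial ring on variables of weight less than $w$. To construct it, go through the cells of $M$ in order, and let $L$ be the acyclic ring built so far. The attaching cocycle of the next cell is a coboundary in $L$, so attaching this cell yields $L\otimes\Sym E_i$. If $i=0$, this ring is acyclic, with one more variable in $H^0$. If $i>0$, attach an extra cell of dimension $i-1$ to obtain $L\otimes\Sym E_{i-1}'$. This has the same cohomology as $L$, because $E'_{i-1}$ is contractible and $\Sym$ preserves cosimplicial homotopies. The extra cells can all be attached after those of $M$, so the result $\wt M$ is a cell extension of $M$.

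The ring $C\otimes_M\wt M$ is admissible, and its cohomology agrees with that of $\wt M$ in weights less than $w$. Attach cells to kill all its cohomology of positive degree, and repeat this countably many times. All these cells have weight at least $w$. We obtain an admissible acyclic ring $\wt C$, and a map $Q\to H^0(\wt C)$ which is bijective in weights less than $w$. This map sends the variables of $Q$ to part of a minimal homogeneous generating set, so it is injective by Lemma~\ref{chevalley}. The injection $H^0(M)\subset Q\to H^0(\wt C)$ factors through $H^0(C)$, and the claim follows.

By the claim, the mapping cone of $\cN\varphi$ has no cohomology in degree $-1$. So a basis of its cohomology in weight $w$ is represented by pairs $(\eta,v)\in\cN^{i+1}M\oplus\cN^iC$ with $i\geq0$, $d\eta=0$, and $dv=\varphi(\eta)$. For each pair, attach a cell along $\eta$ and send the new cochain to $v$. This leaves lower weights unchanged, and in weight $w$ it adds exactly the new cochains to $\cN M$. The extended map is thus a quasi-isomorphism in weights at most $w$, which completes the induction.

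Each attaching cocycle involves finitely many cells, all of smaller weight than the cell being attached. This gives the last assertion.
\end{proof}

For a $\kk$-algebra $T$, we call a homomorphism $M^1\to T$ a \emph{$T$-edge} of $M$. Its restrictions to $M^0$ along the vertices $0$ and $1$ are its \emph{source} and \emph{target}.

\begin{lem}\label{group}
Let $M$ be a cell complex with finitely many cells. There is a smooth connected unipotent group $U$ acting on the affine space $Z=\spec M^0$ with the following property. For every $T$ and all $z,z'\in Z(T)$, there is a $T$-edge from $z$ to $z'$ if and only if $z'\in z\cdot U(T)$.
\end{lem}

\begin{proof}
Given an action of $U$ on $Z$, the rings $\kk[Z\times U^m]$ form a cosimplicial ring, whose cohomology is the rational cohomology $H^*(U,\kk[Z])$. By induction on the number of cells, we construct $U$ and a map $M\to\kk[Z\times U^\bullet]$ which is the identity in level $0$, and such that every $T$-edge of $M$ comes from $Z(T)\times U(T)$. Suppose this is done for $M$, and attach a cell of dimension $i$ along $\eta$. We also write $\eta$ for its image in $\kk[Z\times U^{i+1}]$.

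If $i=0$, let $U$ act on $Z\times\Af^1$ by $(z,t)\cdot u=(zu,\,t+\eta(z,u))$, and send the new cochain to $t$. An edge of $M\langle\eta\rangle$ is an edge of $M$ together with a value of $t$ at its source, so the surjectivity persists.

If $i\geq1$, we first enlarge $U$ so that $\eta$ becomes a coboundary. By dimension shifting, the class of $\eta$ is the image, under an iterated connecting map, of a class in $H^2(U,L)$ for some rational module $L$. This class comes from a finite dimensional submodule $L'$. It defines an extension $U'$ of $U$ by the vector group $L'$, and it vanishes on $U'$. The group $U'$ is smooth, connected and unipotent, and $U'\to U$ has a section as a map of schemes. Since inflation commutes with connecting maps, after replacing $U$ by $U'$ we have $\eta=dv$ for a normalized $i$-cochain $v$.

If $i\geq2$, send the new cochain to $v$; levels $0$ and $1$ of $M$ have not changed. If $i=1$, replace $U$ by $U\times\mathbb G_a$, with $\mathbb G_a$ acting trivially, and send the new cochain to $v+t$, where $t$ is the coordinate of $\mathbb G_a$. An edge of $M\langle\eta\rangle$ is an edge of $M$ together with a value of the new cochain, and the choice of $t$ lets us reach every value.
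\end{proof}

\begin{proof}[Proof of Proposition~\ref{quotient}]
Let $B$ be the \v Cech cosimplicial ring, in which $B^m$ is the tensor product over $R$ of $m+1$ copies of $S_\pf$. Bhatt and Scholze \cite[Theorem 4.1]{BS} proved that the structure sheaf on perfect schemes is a sheaf for the $v$-topology, with no higher cohomology on affine schemes. The perfection of a finite surjective morphism is a $v$-cover. Hence $B$ is acyclic and $H^0(B)=R$.

The ring $B$ is graded by the nonnegative elements of $\ZZ[1/p]$. Let $\mu:B^m\to S_\pf$ be the multiplication map. Let $C^m$ consist of the elements $b$ which involve only integer weights and satisfy $\mu(b)\in S$. Then $C$ is a cosimplicial subring of $B$, with $C^0=S$ and $C_\pf=B$. As an $S$-module, $C^m$ is the direct sum of $S$ and the integer weight part of $\ker\mu$, and the latter is a direct summand of $B^m$. Now $B^m$ is the $m$th tensor power of $B^1$ over $S_\pf$, so it is flat over $S_\pf$ by \eqref{flat}, and hence over $S$. Therefore $C$ is admissible.

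Take $M\to C$ as in Lemma~\ref{model}, and let $\iota:M\to K=M_\pf$ be the natural map. Cohomology commutes with direct limits, so $K$ is acyclic and $H^0(K)=R$. We view $R$ as a constant cosimplicial subring of $K$, and we now deform $\iota$ into $R$.

Let $\kk^{\Delta^1}$ be the cosimplicial ring of functions on the simplicial set $\Delta^1$. The two vertices give quasi-isomorphisms $e_0,e_1:K\otimes\kk^{\Delta^1}\to K$, and $(e_0,e_1)$ is surjective onto $K\times K$. Put $K'=e_0^{-1}(R)$. Since $K/R$ has no cohomology, $e_1:K'\to K$ is a surjective quasi-isomorphism. Consequently, if a normalized cocycle $\eta'$ of $K'$ maps to $d\xi$, with $\xi$ a normalized cochain of $K$, then $\xi$ has a normalized lift $\xi'$ with $d\xi'=\eta'$. So we can lift $\iota$, one cell at a time, to a map $\psi:M\to K'$.

In level $0$, the map $e_0\psi$ is a homomorphism $\sigma:M^0\to R$. In level $1$, evaluate $\psi$ at the nondegenerate edge of $\Delta^1$ and apply the codegeneracy $K^1\to K^0$. The result is a $K^0$-edge $h$ of $M$ with source $\sigma$ and target $\iota$.

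We have $A\subset H^0(C)=H^0(M)$. As $A$ is finitely generated, it lies in $H^0(M')$ for a subcomplex $M'$ with finitely many cells. Apply Lemma~\ref{group} to $M'$ to obtain $Z$ and $U$, and put $P=\kk[Z]_\pf$. Let $\pi$ and $s$ be the morphisms given by $R\subset P$ and by $\sigma$. Elements of $A$ take the same value at the two ends of any edge. Hence $\pi$ is invariant, and the edge $h$ shows that $\pi s$ is the identity. Finally, $M^0$ is a polynomial ring over $\kk[Z]$, so there is a retraction $K^0\to P$. Composing it with $h$ gives a $P$-edge of $M'$ from $s\pi$ to the tautological point of $Z(P)$. Lemma~\ref{group} now provides $g\in U(P)$.
\end{proof}

\section{Polynomial Separating Algebras}

In this section, all schemes are replaced by their perfections. Let $Z=\spec P$ be an affine space, where $P$ is the perfection of a polynomial ring $P_0$ in finitely many variables. We will see that the stabilizers of the action in Proposition~\ref{quotient} form a group scheme to which the following result applies.

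\begin{prop}\label{stable}
Let $U$ be a connected unipotent group, and let $\cK\subset Z\times U$ be a closed subgroup scheme over $Z$. Suppose that there is a retraction $Z\times U\to\cK$ of schemes over $Z$. Then $\cK\times\Af^a\cong Z\times\Af^b$ for some $a$ and $b$.
\end{prop}

The proof uses modules over the skew Laurent polynomial ring $D=P[F^{\pm1}]$, in which $Fx=x^pF$ for $x\in P$. The next lemma is a variant of Emerton's theorem on the coherence of $P_0[F]$ \cite{Eme}.

\begin{lem}\label{ffr}
Every finitely generated right ideal of $D$ has a finite resolution by finitely generated free modules.
\end{lem}

\begin{proof}
The ring $D$ has an anti-automorphism which fixes $P$ and inverts $F$, so we may consider left ideals instead. Put $\Lambda=P_0[F]$. Then $D=\bigcup_jF^{-j}\Lambda$ is a flat right $\Lambda$-module, and each finitely generated left ideal of $D$ has the form $D\otimes_\Lambda L$ for a finitely generated left ideal $L$ of $\Lambda$. It suffices to resolve $L$.

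Let $L_e$ be the finitely generated $P_0$-module of elements of $L$ of degree at most $e$ in $F$, and choose $e$ such that $L=\Lambda L_e$. The functor $\Phi=P_0F\otimes_{P_0}-$ is exact, since the Frobenius of $P_0$ is flat. So we may identify $\Phi^jL_e$ with $P_0F^jL_e\subset L$, and its elements of degree less than $j+e$ are those of $\Phi^jL_{e-1}$. Note that $\Phi L_{e-1}\subset L_e$. Consider the complex of $\Lambda$-modules
\[0\to\bigoplus_{j\geq0}\Phi^{j+1}L_{e-1}\to\bigoplus_{j\geq0}\Phi^jL_e\to L\to0.\]
The second map is the sum. The first is the difference of the inclusions of $\Phi^{j+1}L_{e-1}$ into the summands $j+1$ and $j$, and it is injective, as one sees from the last nonzero component. If $x_0+\dots+x_j=0$ with $x_i\in\Phi^iL_e$ and $j>0$, then $x_j$ has degree less than $j+e$. It therefore lies in $\Phi^jL_{e-1}$ and can be moved to the summand $j-1$. By induction on $j$, the complex is exact.

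Its first two terms are $\Lambda\otimes_{P_0}\Phi L_{e-1}$ and $\Lambda\otimes_{P_0}L_e$. They have finite free resolutions, by Hilbert's syzygy theorem and the right flatness of $\Lambda$ over $P_0$. Hence so does $L$.
\end{proof}

A \emph{test algebra} is an algebra $T=P[t_1,\dots,t_r]_\pf$, together with the kernel $T_+$ of the map $T\to P$ sending each $t_i$ to zero. Morphisms are $P$-algebra maps preserving these ideals. A \emph{functor} will mean a functor from test algebras to sets. Surjections, quotients and torsors are understood separately for each $T$.

A scheme over $Z$ with a chosen section defines a functor: take the $T$-points which reduce to that section modulo $T_+$. For $Z\times\Af^r$ with the zero section we get the representable functor $\Af^r_Z:T\mapsto(T_+)^r$. We call a functor \emph{finitely generated} if it is a quotient of some $\Af_Z^r$, and \emph{projective} if it is a retract of some $\Af_Z^r$. By Yoneda's lemma, a surjection onto a projective functor has a section. Thus torsors over projective functors are trivial. It follows that a torsor under a finitely generated group over a finitely generated base is finitely generated.

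The left $D$-module $T_+$ is free, with basis the monomials $t^\mu$ such that $\mu\in\ZZ_{\geq0}^r$ is not divisible by $p$. A right $D$-module $L$ defines a functor $\wt L(T)=L\otimes_DT_+$, and the assignment $L\mapsto\wt L$ is exact and faithful. It sends $D^r$ to $\Af^r_Z$.

\begin{lem}\label{subgroup}
Every subgroup functor $J$ of $\Af^1_Z$ is equal to $\wt L$ for a right ideal $L$ of $D$.
\end{lem}

\begin{proof}
Let $L$ be the right ideal of all $v\in D$ with $v(T_+)\subset J(T)$ for every $T$. Clearly $\wt L\subset J$. Conversely, take $f\in J(T)$ and write $f=\sum_{\mu\in\Omega}v_\mu(t^\mu)$ in the basis above, with $\Omega$ finite. We must show that each $v_\mu$ lies in $L$.

The vectors $c\in\kk^\Omega$ with $\sum v_\mu(c_\mu t^\mu)\in J(T)$ form a group. The substitutions $t_i\mapsto\lambda_it_i$ show that it contains $(\lambda^\mu)_\mu$ for all $\lambda\in\kk^r$. These vectors form the image of an irreducible variety and include $0$, so they generate a closed subgroup of $\kk^\Omega$ \cite[7.5]{Hum}. If this subgroup were proper, the quotient would have a nonzero homomorphism to $\mathbb G_a$, and a nonzero additive polynomial would vanish on all $(\lambda^\mu)_\mu$. This is impossible, because the monomials $\lambda^{p^j\mu}$ are distinct. Hence each component $v_\mu(t^\mu)$ lies in $J(T)$.

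Fix $\mu$, and say that $p\nmid\mu_1$. Put $m=\sum\mu_i$. Substitute $x+y$ for $t_1$ and $y$ for the other variables. The component of the resulting element of $J(P[x,y]_\pf)$ on the basis monomial $xy^{m-1}$ is $\mu_1v_\mu(xy^{m-1})$. By the previous paragraph, $v_\mu(xy^{m-1})$ belongs to $J$. Given any test algebra $T'$ and any $\tau\in T'_+$, choose a power $q\geq m$ of $p$ and substitute $x=\tau^{(q-m+1)/q}$ and $y=\tau^{1/q}$. We get $v_\mu(\tau)\in J(T')$, as required.
\end{proof}

The last lemma is a nonlinear form of the fact that a projective module with a finite free resolution is stably free.

\begin{lem}\label{trade}
Let $X=X_c\to\dots\to X_0=\Af^r_Z$ be a tower of functors in which $X_j\to X_{j-1}$ is a torsor under $\wt L_j$. Suppose that each $L_j$ has a finite resolution by finitely generated free modules, and that $X$ is projective. Then $X\times\Af_Z^a\cong\Af_Z^b$ for some $a$ and $b$.
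\end{lem}

\begin{proof}
Omit the steps with $L_j=0$, let $\ell_j$ be the length of a resolution of $L_j$, and argue by induction on $\sum(\ell_j+1)$. If $c=0$, there is nothing to prove. Otherwise $X_1\cong\Af^r_Z\times\wt L_1$. The resolution of $L_1$ gives exact sequences
\[0\to L'\to D^e\to L_1\to0,\qquad 0\to L''\to D^{e'}\to L'\to0,\]
where $L''$ is zero or has a shorter resolution than $L_1$.

Let $X'$ be the pullback of $X$ along $\Af_Z^{r+e}\to X_1$. It is a tower over $\Af_Z^{r+e}$ with modules $L_2,\dots,L_c$. It is also an $\wt{L'}$-torsor over $X$, so $X'\cong X\times\wt{L'}$. Therefore $X\times\Af_Z^{e'}$ is an $\wt{L''}$-torsor over $X'$. The induction hypothesis applies to the projective functor $X\times\Af_Z^{e'}$, with modules $L_2,\dots,L_c,L''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
We regard $\cK$, with its identity section, as a group functor. It is projective, because $U$ is an affine space. Choose closed normal subgroups $U=U_0\supset\dots\supset U_c=1$ with successive quotients $\mathbb G_a$, and put $\cK_j=\cK\cap(Z\times U_j)$. The functor $\cK_j/\cK_{j+1}$ is a subgroup of $\Af^1_Z$, so it equals $\wt L_j$ for a right ideal $L_j$, by Lemma~\ref{subgroup}.

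We show by induction that $\cK_j$ and $L_j$ are finitely generated. Suppose that $\cK_j$ is finitely generated, as is the case for $j=0$. A surjection $\Af^r_Z\to\wt L_j$ is given by a single element of some $L_j\otimes_DT_+$. It thus factors through $\wt L$ for a finitely generated $L\subset L_j$, and so $L_j=L$. By Lemma~\ref{ffr}, there is a surjection $D^e\to L_j$ with finitely generated kernel $L'$. The fibre product $\cK_j\times_{\wt L_j}\Af^e_Z$ is an $\wt{L'}$-torsor over $\cK_j$, so it is finitely generated. It is also a $\cK_{j+1}$-torsor over $\Af_Z^e$, so it is isomorphic to $\cK_{j+1}\times\Af_Z^e$. Hence $\cK_{j+1}$ is finitely generated.

By Lemma~\ref{ffr}, we may now apply Lemma~\ref{trade} to the tower of quotients $\cK/\cK_j$. We obtain an isomorphism of functors $\cK\times\Af^a_Z\cong\Af_Z^b$. Both sides come from retracts of affine spaces over $Z$, so by Yoneda's lemma it comes from an isomorphism of schemes.
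\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\kk$ has any characteristic. Statements (2) and (3) are equivalent by Proposition~\ref{lc}. A polynomial subalgebra of $\kk[V\oplus\kk^N]$ has at most $n+N$ variables. So (1) implies (2), by the same proposition applied to $V\oplus\kk^N$.

Assume (2) and (3). Then $G$ is generated by reflections, and in characteristic zero $\kvg$ is itself a polynomial ring. In characteristic $p$, condition \eqref{flat} holds by Proposition~\ref{toflat}, and it remains to show that \eqref{flat} implies (1).

Take $Z$, $U$, $\pi$, $s$ and $g$ as in Proposition~\ref{quotient}, and let
\[\cK=\{(z,u)\in Z\times U\mid zu=z\}.\]
Since $zu\,g(zu)^{-1}=s(\pi(z))$, the map
\[(z,u)\longmapsto\bigl(z,\ u\,g(zu)^{-1}g(z)\bigr)\]
is a retraction of $Z\times U$ onto $\cK$. Moreover, $(z,u)\mapsto(\pi(z),\,g(z)u)$ is an isomorphism $\cK\to Y\times U$. Its inverse sends $(y,u)$ to $(z,\,g(z)^{-1}u)$, where $z=s(y)u$. Proposition~\ref{stable} therefore gives
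\[Y\times U\times\Af^a\cong Z\times\Af^b.\]

Put $N=\dim U+a$. We have shown that the perfection of the ring $A[t_1,\dots,t_N]=\kk[V\oplus\kk^N]^G$ equals $\kk[f_1,\dots,f_{n+N}]_\pf$ for some algebraically independent elements $f_i$. After replacing each $f_i$ by a suitable $p^e$th power, we may assume that it lies in $A[t_1,\dots,t_N]$. Every invariant then has a $p^e$th power in $\kk[f_1,\dots,f_{n+N}]$, for some $e$. Since the Frobenius of $\kk$ is injective, this polynomial ring is separating.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conseq}]
The poset $\cP(H)$ is nonempty for $H\neq1$. If all ranks are at most $2$, then (2) reduces to its case $i=0$, and this gives the first assertion.

For the second, let $V'\subset V$ be a subrepresentation, and let $G'$ be the image of $G$ in $\GL(V')$. In characteristic zero, it suffices to note that $G'$ is generated by reflections. In characteristic $p$, the proof above shows that (1) is equivalent to \eqref{flat}. The separating variety of $G'$ is the preimage of $V'$ under the first projection $\s\to V$. The perfection of its coordinate ring is thus $\kk[V']_\pf\otimes_{S_\pf}\kk[\s]_\pf$, and flatness is preserved by base change.
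\end{proof}

\begin{rem}\label{cancel}
One could take $N=0$ in Theorem~\ref{main} if an isomorphism of perfect schemes $Y\times\Af^N\cong\Af^{n+N}$ forced $Y\cong\Af^n$ for our quotients $Y$. We have neither a proof of this cancellation property nor a counterexample. In any case, Theorem~\ref{main} shows that no obstruction beyond (2) survives the addition of trivial summands.
\end{rem}

\section{Rigid Reflection Groups}

To prove Theorem~\ref{counter}, we construct commuting reflections satisfying one relation which does not follow from the relations in the proper isotropy subgroups. This relation produces a covering space of $\cP(G)$.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $d=\lfloor n/2\rfloor$. Write $e_1,\dots,e_n$ for the standard basis of $\kk^n$, write $\mathbf 1$ for their sum, and write $cx$ for the coordinatewise product of two vectors. Choose a subspace $L\subset\kk^n$ of dimension $d$ such that:
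\begin{itemize}
\item[(a)] $L$ contains no $e_i$ and lies in no coordinate hyperplane;
\item[(b)] if $c\in\FF_p^n$, and both $x$ and $cx$ lie in $L$, then $x$ and $cx$ are linearly dependent.
\end{itemize}
A general $L$ has both properties. This is clear for (a). For (b), there are finitely many $c$, and the line through $x$ depends on $n-1$ parameters, whereas containing a given plane is a condition of codimension $2(n-d)\geq n$ on $L$.

Let $\FF_p^n$ act on the $n$-dimensional space $V=L\oplus\kk^n/L$ by
\[c\cdot(x,y)=(x,\ y+cx\bmod L).\]
By (a), each $e_i$ acts as a reflection, with hyperplane $x_i=0$. For nonzero $x\in L$, let $J_x\subset\FF_p^n$ be the span of the $e_i$ with $x_i=0$. By (b), an element $c$ fixes $(x,y)$ exactly when it is constant on the support of $x$. So the stabilizer of $(x,y)$ is $J_x\oplus\FF_p\mathbf 1$. Taking $x$ of full support, we see that $G=\FF_p^n/\FF_p\mathbf 1$ acts faithfully. Its isotropy subgroups are $G$ itself, which has rank $d$, and the images $H_x$ of the $J_x$, which are proper. All are generated by reflections, so $G$ is a rigid reflection group.

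By (a), the support of a nonzero $x\in L$ has at least two elements. Hence $e_i$ maps into $H_x$ only if $x_i=0$, and so $H_x\subset H_{x'}$ if and only if $J_x\subset J_{x'}$. Let $\cP'$ be the poset of all cosets of the groups $J_x$ in $\FF_p^n$. Each coset of $H_x$ has exactly $p$ lifts to $\cP'$, and $\FF_p\mathbf1$ permutes them freely. A lift of one member of a chain in $\cP(G)$ extends uniquely to a lift of the chain. Thus $\cP'\to\cP(G)$ induces a regular covering of the complexes of chains, with group $\ZZ/p$.

Since $d\geq2$, every $e_i$ lies in some $J_x$. So the $J_x$ generate $\FF_p^n$, and $\cP'$ is connected. Therefore $H_1(\cP(G);\ZZ)$ maps onto $\ZZ/p$, and $\wt H_1(\cP(G);\kk)\neq0$. By Proposition~\ref{lc}, applied to $V\oplus\kk^N$, every separating set has at least $n+N+d-2$ elements.
\end{proof}

\begin{rem}
These groups also contradict Theorem 4.3 and Corollary 4.4 of \cite{DJ}, which assert that the intersection poset of $\s$ is shellable, and hence that (3) holds, for every rigid reflection group. The ordering used there makes each graph meet some earlier graph in a hyperplane. A shelling requires more: the whole intersection with the earlier graphs must be a union of hyperplanes. The results of \cite[Section 3]{DJ}, which are the ones we use, are not affected.
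\end{rem}

In characteristic 2, there is a smaller and explicit example.

\begin{eg}
Let $p=2$ and $\FF_4=\{0,1,\omega,\omega^2\}$. Let $L\subset\kk^5$ consist of the vectors
\[\bigl(f(0),\ f(1),\ f(\omega),\ f(\omega^2),\ a\bigr),\qquad f=aX^2+bX+c\in\kk[X].\]
Every nonzero vector of $L$ has at least three nonzero coordinates, and (a) holds. If $x\in L$ and $\epsilon x\in L$ for some $\epsilon\in\FF_2^5$, then $\epsilon x$ and $x-\epsilon x$ are vectors of $L$ with disjoint supports. One of them must vanish, so (b) holds. The proof above now applies with $n=5$ and $d=3$. It gives a rigid reflection group of order $16$ in $\GL_5(\FF_4)$ whose orbits on $\kk^5$ cannot be separated by five invariants.\done
\end{eg}

\begin{thebibliography}{99}

\bibitem{AGZ} J.~\`Alvarez Montaner, R.~Garc\'ia L\'opez, and S.~Zarzuela Armengou, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. 174 (2003), 35--56.

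\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem{Chen} Y.~Chen, \emph{The Kemper--Malle conjecture and isolated linear quotient singularities}, arXiv:2610.29849.

\bibitem{Che} C.~Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. 77 (1955), 778--782.

\bibitem{Duf} E.~Dufresne, \emph{Separating invariants and finite reflection groups}, Adv. Math. 221 (2009), 1979--1989; arXiv:0805.2605.

\bibitem{DJ} E.~Dufresne and J.~Jeffries, \emph{Separating invariants and local cohomology}, Adv. Math. 270 (2015), 565--581. Statements are cited from arXiv:1309.6012.

\bibitem{Eme} M.~Emerton, \emph{On a class of coherent rings, with applications to the smooth representation theory of $\GL_2(\mathbb Q_p)$ in characteristic $p$}, preprint, 2008.

\bibitem{Hum} J.~E.~Humphreys, \emph{Linear Algebraic Groups}, Graduate Texts in Mathematics 21, Springer, 1975.

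\bibitem{Kunz} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969), 772--784.

\bibitem{Lech} C.~Lech, \emph{Inequalities related to certain couples of local rings}, Acta Math. 112 (1964), 69--89.

\bibitem{Lyu} G.~Lyubeznik, \emph{On the vanishing of local cohomology in characteristic $p>0$}, Compos. Math. 142 (2006), 207--221.

\bibitem{Rei} F.~Reimers, \emph{Separating invariants of finite groups}, J. Algebra 507 (2018), 19--46.

\bibitem{Ser} J.-P.~Serre, \emph{Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre (Paris, 1967), Exp.~8, 1968.

\bibitem{ST} G.~C.~Shephard and J.~A.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\bibitem{Toen} B.~To\"en, \emph{Champs affines}, Selecta Math. (N.S.) 12 (2006), 39--135.

\end{thebibliography}

\end{document}
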